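# Permanents and Immanants of Large Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb conjectured in 1966 that the permanent of a positive semidefinite Hermitian matrix is at least as large as each of its normalized immanants. We prove this for every Young diagram with $n$ squares whose rows and columns have length at most $cn$, where $c>0$ is an absolute constant. This covers almost all immanants. For the remaining diagrams we prove the inequality up to a factor $\exp(C\log^2 n)$. The proof compares a Wick integral with traces of products of Jucys–Murphy elements.

## 1 Introduction

### 1.1 Immanants

Let $A=(a_{ij})$ be an $n\times n$ matrix and let $\psi$ be a class function on the symmetric group $S(n)$. Set

$$
d_\psi(A)=\sum_{\sigma\in S(n)}\psi(\sigma)\prod_{i=1}^n a_{i\,\sigma(i)}\,.
$$

For a partition $\lambda$ of $n$, let $\psi_\lambda=\chi^\lambda/\dim\lambda$ be the normalized irreducible character. The function

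$$
\operatorname{imm}_\lambda A=d_{\psi_\lambda}(A)
$$

is the *normalized immanant* of $A$. A single column gives the determinant, and a single row gives the permanent.

### 1.2 The permanental dominance conjecture

From now on $A$ is Hermitian and positive semidefinite. Schur [Sch] proved that the determinant is the smallest normalized immanant:

$$
\operatorname{imm}_\lambda A\ \ge\ \det A\ \ge\ 0\,. \tag{1.1}
$$

Lieb [L] conjectured that the permanent is the largest:

$$
\operatorname{imm}_\lambda A\ \le\ \operatorname{per}A\,. \tag{1.2}
$$

Both statements were made for characters of arbitrary subgroups of $S(n)$. Here we consider only $S(n)$ itself.

The inequality (1.2) is known for hooks (see [H]) and for diagrams with two rows [JL]. A long series of papers by Pate, see [P1, P2], established it for all $n\le13$ and for several infinite families. These include the diagrams with at most three rows longer than $2$, and certain diagrams whose first row protrudes far beyond the second. See [W] for a survey, and [Z] for recent work on the subgroup version in order four.

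To our knowledge, the families treated so far make up a vanishing fraction of all partitions of $n$, and (1.2) has been open for large squares and staircases. For general $\lambda$, the best substitute for (1.2) known to us follows from [AGOS] and loses a factor exponential in $n$.

### 1.3 Main result

Put $c=2\cdot10^{-13}$. We have not tried to optimize this constant.

**Theorem 1.** *Let $\lambda$ be a partition of $n$ with at most $cn$ rows and at most $cn$ columns. Then*

$$
\operatorname{imm}_\lambda A\le\operatorname{per}A
$$

*for every positive semidefinite Hermitian $n\times n$ matrix $A$. If $A$ has no zero row, equality holds only when $A$ is diagonal.*

Let $p(n)$ be the number of partitions of $n$. At most $2n\,p(\lfloor(1-c)n\rfloor)$ of them violate the hypothesis. By the Hardy–Ramanujan formula, Lieb's conjecture therefore holds for all but a fraction $O(e^{-c'\sqrt n})$ of the immanants of order $n$, where $c'>0$. In particular, it holds for all sufficiently large squares and staircases, and for Plancherel typical diagrams.

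Theorem 1 also leads to a bound for diagrams of every shape.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $n\ge2$, all partitions $\lambda$ of $n$, and all positive semidefinite Hermitian $A$,*

$$
\operatorname{imm}_\lambda A\le e^{C\log^2n}\,\operatorname{per}A\,.
$$

### 1.4 Gaussian integrals vs. traces

We follow the plan of Okounkov's paper [O]. There, a Gaussian average expanded by the Wick formula is compared with the trace of a product of powers of Jucys–Murphy elements. The trace is accessible in two ways: through the spectrum of these elements, and as a sum over products of transpositions.

In our problem the permanent is the Gaussian average, and the Jucys–Murphy traces control the immanant. We estimate the two sides separately, in terms of the same data.

To obtain these data, write $A$ as the Gram matrix of $n$ vectors and split the vectors into *heavy* and *light* ones. The light vectors have a Gram matrix of bounded norm. Each heavy vector contributes more to our lower bound for the permanent than to our upper bound for the immanant, by a fixed factor. The light vectors enter both bounds through the sum of their squared inner products, with a much smaller coefficient on the immanant side.

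### 1.5 Jucys–Murphy elements

We use the modified Jucys–Murphy elements of [O], with a random complex weight attached to each transposition. Averaging over the weights removes every term in which a letter is repeated, so that a single conjugacy class survives. The same weights then extract the immanant from a generating function of traces. Random variables with the required moments have been used to project onto square-free polynomials, see [OOS].

### 1.6 Historic remarks

Character estimates like our Proposition 2 were obtained for permutations of small support by Rattan and Śniady [RS], who also used Jucys–Murphy elements, and by Féray and Śniady [FS]. Teyssier [T] recently proved a uniform character bound which settles the conjecture of Moore and Russell on balanced diagrams. We claim no novelty for Proposition 2. We include a proof because we need all shapes and an explicit constant.

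Lemma 1 is essentially the theorem of Anari, Gurvits, Oveis Gharan and Saberi [AGOS], in a dual form close to that of [YP]. Gaussian integrals like those of Section 2.3 were used by Barvinok [B] to approximate permanents.

One natural approach to (1.2) is known to fail. Soules' stronger conjecture, that the permanent is the top eigenvalue of the Schur power matrix, is false [Sh].

### 1.7 What remains open

We do not prove the full conjecture. For diagrams with a row or column longer than $cn$ we obtain only Theorem 2. Also, Theorem 1 is vacuous for $n<c^{-2}$, so it says nothing about matrices of small order.

## 2 Permanents

### 2.1 The Wick formula

#### 2.1.1

Write $a_{ij}=v_i^*v_j$ with $v_1,\dots,v_n\in\mathbb C^n$. Rescaling the $v_i$ multiplies all the $d_\psi(A)$ by the same factor, and all of them vanish if some $v_i=0$. We may therefore assume that

$$
a_{ii}=|v_i|^2=1\,.
$$

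For $S\subset\{1,\dots,n\}$, let $A_S$ be the corresponding principal submatrix, with $\operatorname{per}A_\varnothing=1$. We write $\preceq$ for the usual order on Hermitian matrices, and identify numbers with scalar matrices.

Let $g$ be a standard complex Gaussian vector in $\mathbb C^n$, and put $g_i=v_i^*g$. Angle brackets denote expectation. Since $\langle g_i\overline{g_j}\rangle=a_{ij}$, the Wick formula gives

$$
\operatorname{per}A_S=\Big\langle\prod_{i\in S}|g_i|^2\Big\rangle\,. \tag{2.1}
$$

#### 2.1.2

We will use the following theorem of Lieb [L]. For positive semidefinite $A$ and disjoint sets $S,T$,

$$
\operatorname{per}A_{S\cup T}\ \ge\ \operatorname{per}A_S\,\operatorname{per}A_T\,. \tag{2.2}
$$

In particular, $\operatorname{per}A_S$ is at least $1$ and increases with $S$.

### 2.2 Heavy vectors

#### 2.2.1

For $T\subset\{1,\dots,n\}$, define

$$
f(T)=\max_{X\succeq0}\Big(\sum_{i\in T}\log(1+v_i^*Xv_i)-\operatorname{tr}X\Big)\,.
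$$

The expression in parentheses is at most $|T|\log(1+\operatorname{tr}X)-\operatorname{tr}X$, so the maximum is attained. Fix a maximizer $X_T$ and set

$$
D_i^T=1+v_i^*X_Tv_i\,,\qquad i\in T\,.
$$

**Lemma 1.** *We have*

$$
\sum_{i\in T}\frac{v_iv_i^*}{D^T_i}\preceq1\,,\qquad
\prod_{i\in T}D^T_i\le e^{f(T)+|T|}\,,\qquad
\operatorname{per}A_T\ge5^{-|T|}\prod_{i\in T}D^T_i\,. \tag{2.3}
$$

*Proof.* At $X_T$, the derivative in any direction $uu^*$ is nonpositive. This is the first inequality. The derivative along the ray through $X_T$ vanishes, so

$$
\operatorname{tr}X_T=\sum_{i\in T}\frac{D^T_i-1}{D^T_i}\le|T|\,.
$$

This gives the second inequality.

For the third, let $\nu$ be the centered complex Gaussian measure with covariance $1+X_T$. Its relative entropy with respect to the law of $g$ is

$$
\operatorname{tr}X_T-\log\det(1+X_T)\le\operatorname{tr}X_T\le |T|\,.
$$

The $\nu$-average of $\log|g_i|^2$ is $\log D_i^T-\gamma$, where $\gamma$ is Euler's constant. Change the measure in (2.1) to $\nu$ and apply Jensen's inequality. We obtain

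$$
\log\operatorname{per}A_T\ge\sum_{i\in T}\log D^T_i-(1+\gamma)|T|\,.
$$

It remains to note that $e^{1+\gamma}<5$. ∎

#### 2.2.2

We need two more properties of $f$. For $j\in T$, and for $T'$ disjoint from $T$,

$$
f(T\setminus j)\ge f(T)-\log D_j^T\,,\qquad f(T\cup T')\ge f(T)+f(T')\,. \tag{2.4}
$$

They follow by substituting $X_T$ and $X_T+X_{T'}$, respectively, into the definition of the left-hand side.

#### 2.2.3 Example

If all the $v_i$ coincide, then $D_i^T=|T|$, and the last inequality in (2.3) reads $m!\ge(m/5)^m$ with $m=|T|$. For orthonormal vectors, on the other hand, the lemma loses the whole factor $5^{|T|}$. Nearly orthonormal vectors thus require a finer estimate.

### 2.3 Light vectors

#### 2.3.1

It is convenient to remove the zeros of the integrand in (2.1). Put

$$
q_i=\frac{1+|g_i|^2}2\,,\qquad Z(S)=\Big\langle\prod_{i\in S}q_i\Big\rangle=2^{-|S|}\sum_{T\subset S}\operatorname{per}A_T\,.
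$$

By (2.2), the function $Z$ increases with $S$, and

$$
Z(S)\le\operatorname{per}A_S\,. \tag{2.5}
$$

Let $\langle\,\cdot\,\rangle_S$ denote expectation with respect to the probability measure that has density $Z(S)^{-1}\prod_{i\in S}q_i$ relative to the law of $g$.

**Lemma 2.** *For a unit vector $u$, set*

$$
Q_S(u)=\frac14\sum_{j\in S}\left(\frac{Z(S\setminus j)}{Z(S)}\right)^2|v_j^*u|^2\,.
$$

*Then*

$$
Q_S(u)\le1\qquad\text{and}\qquad\big\langle|u^*g|^2\big\rangle_S\ge1+Q_S(u)\,. \tag{2.6}
$$

*Proof.* Write $g=\zeta u+g'$ with $g'\perp u$, and let $\partial=\partial/\partial\zeta$. For $F=\prod_{j\in S}q_j$ we compute

$$
\partial\bar\partial\log F=\sum_{j\in S}\frac{|v_j^*u|^2}{4q_j^2}\,.
$$

Since

$$
\langle q_j^{-2}\rangle_S\ge\langle q_j^{-1}\rangle_S^2=\left(\frac{Z(S\setminus j)}{Z(S)}\right)^2,
$$

it follows that

$$
\big\langle\partial\bar\partial\log F\big\rangle_S\ge Q_S(u)\,. \tag{2.7}
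$$

Every smooth positive function $h$ satisfies

$$
\partial\bar\partial h=h\,\partial\bar\partial\log h+\frac{|\partial h|^2}{h}\ \ge\ h\,\partial\bar\partial\log h\,. \tag{2.8}
$$

First take $h=Fe^{-|g|^2}$ and integrate over $\mathbb C^n$. The left-hand side integrates to zero, so $\langle\partial\bar\partial\log F\rangle_S\le1$. Together with (2.7), this proves the first claim.

Next take $h=F$. Integration by parts gives

$$
\big\langle(|\zeta|^2-1)F\big\rangle=\big\langle\partial\bar\partial F\big\rangle\ge\big\langle F\,\partial\bar\partial\log F\big\rangle\,.
$$

Dividing by $Z(S)$ and using (2.7) proves the second claim. ∎

#### 2.3.2

Fix $K=140$. For any set $L$, put

$$
W(L)=\sum_{i,j\in L,\ i\ne j}|a_{ij}|^2\,,
$$

where the sum is over ordered pairs.

**Lemma 3.** *Every $R\subset\{1,\dots,n\}$ can be written as $R=H'\sqcup L$ so that*

$$
\sum_{i\in L}v_iv_i^*\preceq4K^2\,,\qquad
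\operatorname{per}A_R\ge K^{|H'|}\exp\left(\frac{W(L)}{32K^4}\right).
$$

*Proof.* Call a set $S$ *stable* if

$$
Z(S)\le K^{|T|}\,Z(S\setminus T)\qquad\text{for all }T\subset S\,.
$$

For stable $S$, the first inequality in (2.6) gives

$$
\sum_{j\in S}v_jv_j^*\preceq4K^2\,. \tag{2.9}
$$

Starting from $S=R$, we empty $S$ by the following steps.

- If $S$ is not stable, remove a subset $T$ which violates stability, and put it in $H'$.
- If $S$ is stable, remove any one element, and put it in $L$.

The set $L$ is contained in the first stable set that we meet. Hence (2.9) proves the first assertion.

A step of the first kind divides $Z$ by more than $K^{|T|}$. Consider a step of the second kind, from $S$ to $S'=S\setminus i$. For $j\in S'$, monotonicity and stability give

$$
\frac{Z(S')}{Z(S'\setminus j)}\le\frac{Z(S)}{Z(S\setminus\{i,j\})}\le K^2\,.
$$

Apply the second inequality in (2.6) to $S'$ and $u=v_i$. We get

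$$
\frac{Z(S)}{Z(S')}=\frac{1+\langle|g_i|^2\rangle_{S'}}2\ \ge\ 1+x\,,\qquad
x=\frac1{8K^4}\sum_{j\in S'}|a_{ij}|^2\,.
$$

By (2.9) we have $x\le1$, and so $1+x\ge e^{x/2}$.

The set $S'$ contains all the elements that are put in $L$ after $i$. Therefore the numbers $x$ add up to at least $W(L)/(16K^4)$. Now multiply the estimates for all the steps, and use $Z(\varnothing)=1$ and (2.5). ∎

### 2.4 The lower bound

The two constructions combine as follows.

**Proposition 1.** *There are a decomposition $\{1,\dots,n\}=H\sqcup L$ and numbers $0<\tau_j\le1$, $j\in H$, such that*

$$
\sum_{j\in H}\tau_j\,v_jv_j^*\preceq17\,,\qquad\sum_{i\in L}v_iv_i^*\preceq4K^2\,, \tag{2.10}
$$

*and*

$$
\operatorname{per}A\ \ge\ \Big(\frac{16}5\Big)^{|H|}\exp\left(\frac{W(L)}{32K^4}\right)\prod_{j\in H}\tau_j^{-1}\,. \tag{2.11}
$$

*Proof.* Let $H_1$ be a set which maximizes $f(T)-|T|\log16$. Compare it with $H_1\setminus j$ and with $H_1\cup T$. By (2.4) we find

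$$
D_j^{H_1}\ge16\quad\text{for }j\in H_1\,,\qquad
f(T)\le|T|\log16\quad\text{for }T\cap H_1=\varnothing\,. \tag{2.12}
$$

Let $R$ be the complement of $H_1$, and write $R=H_2\sqcup L$ as in Lemma 3. Put $H=H_1\cup H_2$ and

$$
\tau_j=\begin{cases}16/D_j^{H_1}\,,&j\in H_1\,,\\[2pt] 1/D_j^{H_2}\,,&j\in H_2\,.\end{cases}
$$

Then $\tau_j\le1$, and (2.10) follows from (2.3) and Lemma 3.

By the last inequality in (2.3),

$$
\operatorname{per}A_{H_1}\ge\Big(\frac{16}5\Big)^{|H_1|}\prod_{j\in H_1}\tau_j^{-1}\,.
$$

By the middle inequality in (2.3) and by (2.12), we have $\prod_{j\in H_2}\tau_j^{-1}\le(16e)^{|H_2|}$. Since $\frac{16}5\cdot16e<K$, Lemma 3 gives

$$
\operatorname{per}A_R\ge\Big(\frac{16}5\Big)^{|H_2|}\exp\left(\frac{W(L)}{32K^4}\right)\prod_{j\in H_2}\tau_j^{-1}\,.
$$

Multiplying these two estimates and using (2.2), we obtain (2.11). ∎

## 3 Characters and immanants

### 3.1 Jucys–Murphy elements

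#### 3.1.1 Eigenvalues

For $J\subset\{1,\dots,n\}$ and $i\notin J$, consider the sum of transpositions

$$
X_{i,J}=\sum_{j\in J}(i\,j)\,.
$$

This is a Jucys–Murphy element of the group of permutations of $J\cup\{i\}$. It is self-adjoint, and its eigenvalues in an irreducible representation $\mu$ of that group are the contents of the corners of $\mu$, see [OV].

The restriction of $\lambda$ to this subgroup involves only diagrams $\mu\subset\lambda$. Hence, if $\lambda$ has at most $s$ rows and at most $s$ columns, then

$$
\|X_{i,J}\|\le s \tag{3.1}
$$

in the representation $\lambda$, for every $i$ and $J$.

#### 3.1.2 Random weights

Let $\varepsilon=2e^{\mathrm i\theta}$, where $\theta\in[0,2\pi]$ has density $(1+\cos\theta)/2\pi$. Then

$$
|\varepsilon|=2\,,\qquad\langle\varepsilon\rangle=1\,,\qquad\langle\varepsilon^p\rangle=0\quad\text{for }p\ge2\,. \tag{3.2}
$$

Let $\varepsilon_1,\dots,\varepsilon_n$ be independent copies of $\varepsilon$. A monomial in these variables has expectation $1$ if it is square-free, and $0$ otherwise.

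Fix $m$ and define

$$
Y_i=\sum_{j=m+1}^n\varepsilon_j\,(i\,j)\,,\qquad i=1,\dots,m\,.
$$

With all weights equal to $1$, these are the elements $\widetilde X_i$ of [O].

A vector of weights in $[0,1]$ is a convex combination of indicator vectors. So the bound (3.1) extends to sums of transpositions $(i\,j)$ with such weights. Splitting the real and imaginary parts of the $\varepsilon_j$ into positive and negative parts, we obtain

$$
\|Y_i\|\le8s\,. \tag{3.3}
$$

#### 3.1.3 The character bound

Let $|\sigma|$ denote $n$ minus the number of cycles of $\sigma$. This number does not change when fixed points are added.

**Proposition 2.** *If $\lambda$ has at most $s$ rows and at most $s$ columns, then for all $\sigma\in S(n)$*

$$
|\psi_\lambda(\sigma)|\le\left(\frac{44\,s}n\right)^{|\sigma|}.
$$

*Proof.* Let the nontrivial cycles of $\sigma$ have lengths $k_1+1,\dots,k_m+1$. Put $k=\sum k_i=|\sigma|$. Note that $m\le n/2$ and $k\le n-m$.

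Expand the product $Y_1^{k_1}\cdots Y_m^{k_m}$ and take the expectation. By (3.2),

$$
\big\langle Y_1^{k_1}\cdots Y_m^{k_m}\big\rangle=
\sum(1\,j_1)\cdots(1\,j_{k_1})\,(2\,j_{k_1+1})\cdots(m\,j_k)\,,
$$

where the sum is over sequences of *distinct* letters $j_1,\dots,j_k>m$. Every term is conjugate to $\sigma$. The number of terms is

$$
(n-m)(n-m-1)\cdots(n-m-k+1)\ \ge\ \big((n-m)!\big)^{k/(n-m)}\ \ge\ \Big(\frac n{2e}\Big)^k.
$$

By (3.3), the normalized trace of the left-hand side in the representation $\lambda$ has modulus at most $(8s)^k$. Since $16e<44$, the proposition follows. ∎

#### 3.1.4 Example

Let $\sigma$ be a product of two disjoint transpositions. Then

$$
Y_1Y_2=\sum_{j\ne j'}\varepsilon_j\varepsilon_{j'}\,(1\,j)(2\,j')+\sum_j\varepsilon_j^2\,(1\,j)(2\,j)\,.
$$

The second sum consists of 3-cycles, and it disappears after averaging because $\langle\varepsilon^2\rangle=0$.

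### 3.2 Immanants and traces

#### 3.2.1 A generating function

Let $\psi$ be any class function on $S(n)$. It restricts to the permutations of any subset, so $d_\psi(M_S)$ is defined for every principal submatrix of an $n\times n$ matrix $M$.

For $t=\operatorname{diag}(t_1,\dots,t_n)$, set

$$
\Phi(t)=\sum_{k=0}^n\frac1{k!}\sum_{\sigma\in S(k)}\psi(\sigma)\prod_{\omega}\operatorname{tr}\big((tM)^{|\omega|}\big)\,, \tag{3.4}
$$

where $\omega$ runs over the cycles of $\sigma$ in $\{1,\dots,k\}$, and $|\omega|$ is the length of $\omega$. The product of traces equals

$$
\sum_{\phi:\{1,\dots,k\}\to\{1,\dots,n\}}\ \prod_{p=1}^kt_{\phi(p)}\,M_{\phi(p)\,\phi(\sigma(p))}\,.
$$

Only the $k!$ bijections onto $S$ contribute to the square-free monomial $\prod_{i\in S}t_i$. Since $\psi$ is a class function, we conclude that

$$
\Big[\prod_{i\in S}t_i\Big]\,\Phi(t)=d_\psi(M_S)\,. \tag{3.5}
$$

#### 3.2.2 The upper bound

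**Proposition 3.** *Suppose that $|\psi(\sigma)|\le\eta^{|\sigma|}$ for all $\sigma$. Let $\{1,\dots,n\}=H\sqcup L$, let $0<\tau_j\le1$ for $j\in H$, and let $N\ge2$ satisfy*

$$
\sum_{j\in H}\tau_j\,v_jv_j^*+2\sum_{i\in L}v_iv_i^*\preceq N\,,\qquad\eta N\le\tfrac12\,. \tag{3.6}
$$

*Then*

$$
|d_\psi(A)|\le\exp\Big((1+2\eta N)\,|H|+4\eta\,W(L)\Big)\prod_{j\in H}\tau_j^{-1}\,. \tag{3.7}
$$

*Proof.* Let $I_L$ be the coordinate projection onto $L$, and take $M=A-I_L$ in (3.4). Expanding the entries $a_{ii}=1+M_{ii}$ for $i\in L$ gives

$$
d_\psi(A)=\sum_{S\supset H}d_\psi(M_S)\,.
$$

Choose the $t_i$ independently, as follows. For $i\in L$, put $t_i=\varepsilon_i$. For $j\in H$, let $t_j$ be uniform on the circle $|t_j|=\tau_j$. By (3.2) and (3.5),

$$
d_\psi(A)=\Big\langle\Phi(t)\prod_{j\in H}t_j^{-1}\Big\rangle\,. \tag{3.8}
$$

It therefore suffices to bound $\Phi(t)$ pointwise. We have $\eta^{|\sigma|}=\prod_\omega\eta^{|\omega|-1}$, so the exponential formula for permutations gives

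$$
|\Phi(t)|\le\exp\left(\sum_{\ell\ge1}\frac{\eta^{\ell-1}}\ell\,\big|\operatorname{tr}\big((tM)^\ell\big)\big|\right). \tag{3.9}
$$

The diagonal of $M$ vanishes on $L$. Hence the term $\ell=1$ is at most $\sum_{j\in H}\tau_j\le|H|$.

For the other terms, put

$$
\widetilde A=|t|^{1/2}A\,|t|^{1/2}\,,\qquad\widetilde M=|t|^{1/2}M\,|t|^{1/2}=\widetilde A-2I_L\,.
$$

The matrix $\widetilde A$ has the same nonzero eigenvalues as the left-hand side of the first inequality in (3.6). Thus $0\preceq\widetilde A\preceq N$, and so $\|\widetilde M\|\le N$.

Next we estimate the Hilbert–Schmidt norm of $\widetilde M$. The $L\times L$ block contributes $4W(L)$ to its square. The remaining entries contribute at most

$$
2\sum_{j\in H}(\widetilde A^2)_{jj}\le2N\sum_{j\in H}\widetilde A_{jj}\le2N|H|\,.
$$

The matrix $tM$ is similar to $U\widetilde M$, where $U=t\,|t|^{-1}$ is unitary. Consequently, for $\ell\ge2$,

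$$
\big|\operatorname{tr}\big((tM)^\ell\big)\big|\le\|\widetilde M\|^{\ell-2}\,\|\widetilde M\|_{HS}^2\le N^{\ell-2}\big(4W(L)+2N|H|\big)\,.
$$

Since $\eta N\le\frac12$, we have $\sum_{\ell\ge2}\eta^{\ell-1}N^{\ell-2}/\ell\le\eta$. Substituting these bounds into (3.9), and then into (3.8), yields (3.7). ∎

## 4 Comparing the two sides

### 4.1 Main result

#### 4.1.1

In this section we prove the following statement, in which $\psi$ need not be a character.

**Theorem 3.** *Let $\psi$ be a complex class function on $S(n)$ such that $|\psi(\sigma)|\le\eta^{|\sigma|}$ for all $\sigma$, where $\eta=10^{-11}$. Then*

$$
|d_\psi(A)|\le\operatorname{per}A
$$

*for every positive semidefinite Hermitian $A$. The inequality is strict if $A$ has no zero row and is not diagonal.*

We first deduce Theorems 1 and 2 from it.

#### 4.1.2 Proof of Theorem 1

Apply Proposition 2 with $s=cn$. Since $44c<10^{-11}$, the function $\psi_\lambda$ satisfies the hypothesis of Theorem 3. ∎

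#### 4.1.3 Proof of Theorem 2

Let $B_n\ge1$ be the least constant such that $\operatorname{imm}_\lambda A\le B_n\operatorname{per}A$ for all $\lambda$ of size $n$ and all positive semidefinite $A$. Put $B_0=1$. We claim that

$$
B_n\le(en)^{2/c}\max_{m\le(1-c)n}B_m\,. \tag{4.1}
$$

By Theorem 1, we need only consider diagrams with a row or column longer than $cn$.

Suppose that $r=\lambda_1>cn$, and let $\mu=(\lambda_2,\lambda_3,\dots)$. By the Pieri rule, $\chi^\lambda$ occurs in the character induced from $1\otimes\chi^\mu$ on $S(r)\times S(n-r)$. By (1.1), the other constituents contribute nonnegative amounts. Hence

$$
\dim\lambda\cdot\operatorname{imm}_\lambda A\le\dim\mu\sum_{|S|=n-r}\operatorname{per}A_{S^c}\,\operatorname{imm}_\mu A_S\,.
$$

By the definition of $B_{n-r}$ and by (2.2), this implies

$$
\operatorname{imm}_\lambda A\le\binom nr\frac{\dim\mu}{\dim\lambda}\,B_{n-r}\,\operatorname{per}A\,.
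$$

The hook formula gives

$$
\binom nr\frac{\dim\mu}{\dim\lambda}=\prod_{j=1}^r\left(1+\frac{\mu'_j}{r+1-j}\right),
$$

where $\mu'_j\le n/j$ is the length of the $j$-th column of $\mu$. The logarithm of this product is at most

$$
\sum_{j=1}^r\frac n{j\,(r+1-j)}=\frac{2n}{r+1}\sum_{j=1}^r\frac1j\le\frac2c\,(1+\log n)\,.
$$

If instead the first column is longer than $cn$, remove it and induce from $\operatorname{sgn}\otimes\chi^\mu$. The factor $\operatorname{per}A_{S^c}$ is replaced by $\det A_{S^c}\le\operatorname{per}A_{S^c}$, and the rest of the argument is the same with rows and columns interchanged. This proves (4.1).

After at most $(1+\log n)/c$ applications of (4.1) the size drops to zero. Therefore

$$
B_n\le\exp\big(2c^{-2}(1+\log n)^2\big)\,,
$$

which proves the theorem. ∎

### 4.2 Proof of Theorem 3

As in Section 2.1.1, assume that $a_{ii}=1$. Take $H$, $L$ and $\tau_j$ from Proposition 1. By (2.10), the condition (3.6) holds with

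$$
N=17+8K^2<2\cdot10^5\,.
$$

Our choice of constants gives

$$
e^{1+2\eta N}<3\,,\qquad\frac1{32K^4}>8\cdot10^{-11}=8\eta\,.
$$

Now divide (3.7) by (2.11). The products $\prod\tau_j^{-1}$ cancel, and we obtain

$$
\frac{|d_\psi(A)|}{\operatorname{per}A}\le\Big(\frac{15}{16}\Big)^{|H|}e^{-4\eta\,W(L)}\,. \tag{4.2}
$$

The right-hand side is at most $1$. It equals $1$ only if $H=\varnothing$ and $W(L)=0$, that is, only if $A$ is the identity matrix. This proves Theorem 3, and with it Theorems 1 and 2. ∎

### 4.3 Example

The passage to traces in Section 3.2 cannot be replaced by a term-by-term estimate. Let $E$ be a symmetric conference matrix, so that $E$ has zero diagonal, entries $\pm1$ elsewhere, and $E^2=n-1$. Put

$$
A=1+\frac E{\sqrt{n-1}}\,.
$$

Then $0\preceq A\preceq2$, and hence $\operatorname{per}A\le2^n$. In the sum

$$
\sum_\sigma\eta^{|\sigma|}\prod_i|a_{i\,\sigma(i)}|\,,
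$$

the $n$-cycles alone contribute $\eta^{n-1}(n-1)!\,(n-1)^{-n/2}$, which grows faster than any exponential.

Proposition 3, by contrast, applies with $H=\varnothing$, $N=4$ and $W(L)=n$. It gives $|d_\psi(A)|\le e^{4\eta n}$. The traces in (3.9) retain the cancellation between the signs of the entries.

## References

[AGOS] N. Anari, L. Gurvits, S. Oveis Gharan, and A. Saberi, *Simply exponential approximation of the permanent of positive semidefinite matrices*, Proc. 58th IEEE FOCS (2017).

[B] A. Barvinok, *A remark on approximating permanents of positive definite matrices*, Linear Algebra Appl. **608** (2021).

[FS] V. Féray and P. Śniady, *Asymptotics of characters of symmetric groups related to Stanley character formula*, Ann. of Math. **173** (2011).

[H] P. Heyfron, *Immanant dominance orderings for hook partitions*, Linear and Multilinear Algebra **24** (1988).

[JL] G. D. James and M. W. Liebeck, *Permanents and immanants of Hermitian matrices*, Proc. London Math. Soc. **55** (1987).

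[L] E. H. Lieb, *Proofs of some conjectures on permanents*, J. Math. Mech. **16** (1966).

[O] A. Okounkov, *Random matrices and random permutations*, Internat. Math. Res. Notices (2000), arXiv:math/9903176.

[OV] A. Okounkov and A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. **2** (1996).

[OOS] J. Ortega-Cerdà, M. Ounaïes, and K. Seip, *The Sidon constant for homogeneous polynomials*, preprint (2009).

[P1] T. H. Pate, *Row appending maps, Ψ functions, and immanant inequalities for Hermitian positive semi-definite matrices*, Proc. London Math. Soc. **76** (1998).

[P2] T. H. Pate, *Tensor inequalities, ξ-functions and inequalities involving immanants*, Linear Algebra Appl. **295** (1999).

[RS] A. Rattan and P. Śniady, *Upper bound on the characters of the symmetric groups for balanced Young diagrams and a generalized Frobenius formula*, Adv. Math. **218** (2008).

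[Sch] I. Schur, *Über endliche Gruppen und Hermitesche Formen*, Math. Z. **1** (1918).

[Sh] V. S. Shchesnovich, *The permanent-on-top conjecture is false*, Linear Algebra Appl. **490** (2016).

[T] L. Teyssier, *River ribbon tableaux and symmetric group characters*, arXiv:2610.18239.

[W] I. M. Wanless, *Lieb's permanental dominance conjecture*, in: The Physics and Mathematics of Elliott Lieb, EMS Press (2022).

[YP] C. Yuan and P. A. Parrilo, *Maximizing products of linear forms, and the permanent of positive semidefinite matrices*, Math. Program. **193** (2022).

[Z] S. Zeng, *The general subgroup permanental-dominance conjecture in order four*, arXiv:2608.21749.
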